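\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{Non-archimedean Kobayashi--Zaidenberg Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Non-archimedean Kobayashi--Zaidenberg Conjecture]{\bf The Non-archimedean Kobayashi--Zaidenberg Conjecture\\ for divisors with generic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Wang and Wong conjectured that the complement of a generic divisor of degree at least $2n$ in $\PP^n$ contains no non-archimedean entire curve. We prove this for divisors with generic reduction, in every dimension and characteristic, together with a big Picard theorem and a sharp count of intersection points. For divisors with $n$ components, we prove the conjecture on a Zariski open set over every complete algebraically closed non-archimedean field. The main step is a bound for the number of punctures of rational curves which remains valid for inseparable families.
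\end{abstract}

\maketitle

\section{\bf Introduction}

Picard's theorem says that a nonconstant meromorphic function on $\mathbb C$ omits at most two values. Kobayashi and Zaidenberg predicted its extension to higher dimension: the complement of a generic hypersurface of degree at least $2n+1$ in $\PP^n(\mathbb C)$ should be hyperbolic. Brotbek and Deng \cite{BD19} proved this in very large degree. Guo, Hou and Xie recently reached the degree $2n+1$, for almost every hypersurface when $n$ is large \cite{GHXa}, and on a Zariski open set when $n=2$ \cite{GHXb}.

Now let $K$ be an algebraically closed field of any characteristic, complete for a nontrivial non-archimedean absolute value. A variety is called \emph{$K$-hyperbolic} if every analytic map from $\A^1$ to it is constant. Entire functions without zeros are constant over $K$, so one expects the threshold to drop by one. An, Wang and Wong \cite{AWW08} formulated the following

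\begin{conj}
Let $D_1,\dots,D_q$, $q\le n$, be generic hypersurfaces in $\PP^n$ over $K$. If $\sum\deg D_i\ge 2n$, then $\PP^n\setminus\bigcup D_i$ is $K$-hyperbolic.
\end{conj}

They settled the case $n=q=2$. The degeneracy theorems of \cite{AWW08,ACW08,LW17} rely on the presence of several components, and give no information on an irreducible divisor in $\PP^n$.

Throughout, $n\ge2$, $q\ge1$ is arbitrary, $D_i=\{F_i=0\}$ has degree $d_i$, and
\[
D=D_1+\dots+D_q,\qquad d=d_1+\dots+d_q.
\]
Over any field, we call the forms $F_1,\dots,F_q$, or the divisor $D$, \emph{generic} if all their coefficients are algebraically independent over the prime field. Over $K$, we say that $D$ has \emph{generic reduction} if the $F_i$ have coefficients in the valuation ring and their reductions are generic. Our main result is

\begin{thm}[Hyperbolicity in the optimal degree]\label{thm-A}
Let $D\subset\PP^n$ be a divisor over $K$ with generic reduction, of degree $d\ge 2n$.
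\begin{itemize}
\item[(i)] The complement $\PP^n\setminus D$ is $K$-hyperbolic. More precisely, every nonconstant analytic map $f:\A^1\to\PP^n$ satisfies $\#f^{-1}(D)\ge d-2n+1$.
\item[(ii)] Every analytic map from $\{0<|z|\le1\}$ to $\PP^n\setminus D$ extends to an analytic map from $\{|z|\le1\}$ to $\PP^n$.
\item[(iii)] Every analytic map $f:\{|z|<1\}\to\PP^n$ with $\#f^{-1}(D)\le d-2n$ is $1$-Lipschitz for the chordal distance.
\end{itemize}
\end{thm}

Points are counted without multiplicity. The bounds $2n$ and $d-2n+1$ in (i) are both optimal, see Remark~\ref{sharp}.

The meaning of ``generic'' matters here. If the residue field is uncountable, the hypothesis only removes countably many hypersurfaces from the space of reduced equations, and it defines a nonempty open set of divisors. For an arbitrary $K$, it holds at the Gauss point of the space of equations, which is defined over an extension of $K$. It holds for no divisor defined over $\mathbb C_p$, whose residue field is too small. For $q<n$ we do not prove the stronger form of the conjecture which asks for a Zariski open set.

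Our approach is to reduce a well-chosen disc to the residue field, following the principle that Cherry \cite{Che94} and Javanpeykar and Vezzani \cite{JV21} used for proper varieties. The reduction of a disc omitting $D$ may lie inside the reduction of $D$. We therefore have to control rational curves in all the strata
\[
D_I^\circ:=\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j
\qquad(I\subset\{1,\dots,q\}),
\]
where $D^\circ_\varnothing=\PP^n\setminus D$. This has to be done in positive characteristic even when $K$ is a $p$-adic field of characteristic zero.

\begin{thm}[Punctures of rational curves]\label{thm-key}
Let $D\subset\PP^n$ be generic over an algebraically closed field $k$ of any characteristic, and let $S\subset\PP^1(k)$ be finite and nonempty. If there is a nonconstant morphism $\PP^1\setminus S\to D_I^\circ$, then
\[
\#S\ge d+|I|-2n+2 .
\]
\end{thm}

In characteristic zero, stronger bounds for curves in $\PP^n\setminus D$ are due to Chen \cite{Chen04} and to Pacienza and Rousseau \cite{PR07}. In characteristic $p$, a curve may depend inseparably on the equations, so one cannot differentiate it with respect to them. Riedl and Woolf \cite{RW18} overcame this for the compact stratum, where the theorem is their result on rational curves in complete intersections. Like them, we use the idea of Riedl and Yang \cite{RY20} of raising the ambient dimension until the curves cover the variety. To count punctures, we then degenerate the boundary to hyperplanes, choose a logarithmic volume form adapted to the family of curves, and take its trace along the inseparable part of the family. This last step is a logarithmic counterpart of the non-uniruledness of ordinary varieties with trivial canonical bundle, due to Patakfalvi and Zdanowicz \cite{PZ21}.

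Theorem~\ref{thm-key} has another consequence, which needs no hypothesis on the residue field and extends the result of \cite{AWW08} to every dimension.

\begin{thm}[Divisors with $n$ components]\label{thm-B}
Let $q=n$ and $d\ge2n$. Over any $K$, the complement $\PP^n\setminus D$ is $K$-hyperbolic for all $(F_1,\dots,F_n)$ in a nonempty Zariski open set.
\end{thm}

Section~\ref{section 2} contains the function theory that we need. Section~\ref{section 3} is purely algebraic and proves Theorem~\ref{thm-key}. Theorems~\ref{thm-A} and~\ref{thm-B} are deduced in Section~\ref{section 4}.

\section{\bf Non-archimedean function theory}\label{section 2}

The facts recalled here can be found in \cite{BGR84,Che09}. We denote the residue field of $K$ by $\kappa$ and reduction by a tilde. Vectors carry the maximum norm. The {\sl chordal distance} on $\PP^n(K)$ is
\[
\|x,y\|:=\frac{\max_{i,j}|x_iy_j-x_jy_i|}{|x|\,|y|}.
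\]

For a convergent Laurent series $g=\sum c_l(z-a)^l$ with scalar or vector coefficients, put
\[
|g|_{a,r}:=\max_l|c_l|r^l,\qquad |g|_r:=|g|_{0,r}.
\]
If $g\ne0$, then $\log|g|_{a,r}$ is a convex piecewise affine function of $\log r$. Its {\sl corners} are the radii at which at least two exponents attain the maximum; they belong to $|K^*|$. A scalar function without zeros on an annulus has no corner there. If $g$ is analytic on an annulus centered at $0$ and containing $a$, then $|g|_{a,\rho}$ tends to $|g|_{|a|}$ as $\rho$ increases to $|a|$.

If $h$ is analytic on the closed unit disc and $|h|_1=1$, then $\tilde h$ is a nonzero polynomial, whose roots are the reductions of the zeros of $h$. The norms $|\cdot|_{a,r}$ extend multiplicatively to rational functions. For a rational function $h$ with $|h|_1=1$, one has
\begin{equation}\label{slope}
|h|_r=r^{-\operatorname{ord}_\infty\tilde h}\qquad\text{for $r>1$ close to $1$}.
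\end{equation}

An analytic map $f$ from a closed disc, from $\A^1$, or from $\{|z|\ge1\}$ to $\PP^n$ has a {\sl reduced representation} $g=(g_0,\dots,g_n)$ by analytic functions without common zeros. Indeed, if $x_0\circ f\not\equiv0$, take for $g_0$ a Weierstrass product with divisor $f^*\{x_0=0\}$, and set $g_i=g_0\cdot(x_i/x_0)\circ f$.

Closed discs will have radius in $|K^*|$. The {\sl reduction of $g$ on a closed disc} is obtained by identifying the disc with the unit disc, scaling $g$ to have norm one, and reducing. It is a nonzero vector in $\kappa[z]^{n+1}$, whose entries may have common roots. These can be removed by passing to a smaller disc.

\begin{lem}\label{subdisc}
If the reduction of $g$ on a closed disc is a nonconstant vector, then its reduction on some closed subdisc is a nonconstant vector without common roots. The latter defines a nonconstant morphism $\A^1_\kappa\to\PP^n_\kappa$.
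\end{lem}

\begin{proof}
We may work on the unit disc. It is covered by the affinoids $\{|g_j|\le|g_i|\text{ for all }j\}$. Applying the maximum principle to $1/g_i$ on each of them, we see that $|g(z)|$ attains its minimum at a point $a$. Write $g=\sum c_l(z-a)^l$, and let $\rho\le1$ be maximal with $|g|_{a,\rho}=|c_0|$. Then $|c_l|\rho^l=|c_0|$ for some $l\ge1$, by maximality if $\rho<1$ and by hypothesis if $\rho=1$. Hence $\rho\in|K^*|$, and the reduction on $\{|z-a|\le\rho\}$ is nonconstant. It has no common root, since $|g(z)|=|c_0|$ everywhere on this disc. Finally, a polynomial multiple of a constant vector is constant if it has no root, which gives the last assertion.
\end{proof}

\section{\bf Logarithmic forms and punctures of rational curves}\label{section 3}

\subsection{Traces of logarithmic volume forms}

Let $k$ be algebraically closed. For a normal variety $W$, let $\omega_W$ be the sheaf of rational forms of top degree which are regular in codimension one. A finite surjective morphism $\pi:W\to W'$ of normal varieties, separable or not, has an $\cO_{W'}$-linear {\sl trace} $\pi_*\omega_W\to\omega_{W'}$, and traces are compatible with composition \cite{Har66}. In characteristic $p$, the trace of Frobenius is the {\sl Cartier operator} $C$, which commutes with \'etale pullback and with Poincar\'e residues. See \cite[\S1.3]{BK05} for its local expression.

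\begin{pro}\label{trace}
Let $Y$ be a smooth projective variety of dimension $r\ge1$, and let $\Delta$, $H$ be effective divisors such that $\Delta+H$ is reduced with simple normal crossings. Suppose that there is a nonzero form $\omega\in H^0(Y,\omega_Y(\Delta))$ which, if $\operatorname{char}k=p$, satisfies $C^e\omega\ne0$ for all $e$.

Let $B$ be a smooth variety of dimension $r-1$, let $\Phi:B\times\PP^1\to Y$ be a dominant morphism, and let $\Gamma_0$ be a section of $B\times\PP^1\to B$. Then there is a prime divisor $\Gamma\ne\Gamma_0$ with
\[
\Phi(\Gamma)\subset\Delta\quad\text{and}\quad\Phi(\Gamma)\not\subset H .
\]
\end{pro}

\begin{proof}
Suppose that there is none. After shrinking $B$ and changing the coordinate on $\PP^1$, we have $\Gamma_0=B\times\{\infty\}$. Put $Q=B\times\PP^1$, and let $M$ be the separable closure of $k(Y)$ in its finite extension $k(Q)$.

In characteristic zero, set $W=Q'=Q$. In characteristic $p$, choose $e$ with $k(Q)^{p^e}\subset M$, and equip the topological space of $Q$ with the sheaves
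\[
\cO_Q\ \supset\ \cO_W:=\cO_Q\cap M\ \supset\ \cO_{Q'}:=\cO_Q^{\,p^e}\ \supset\ \cO_{W'}:=\cO_W^{\,p^e}.
\]
They define normal varieties and finite morphisms $Q\to W\to Q'\to W'$. In both cases $Q'=B'\times\PP^1$ with $B'$ smooth, and $\Phi$ factors through a generically \'etale morphism $\Psi:W\to Y$.

Let $\Gamma$ be a prime divisor of $W$. The pullback of a logarithmic form has at most a simple pole along $\Gamma$. If $\Psi(\Gamma)\not\subset\Delta$, then $\Psi^*\omega$ is regular along $\Gamma$. The same is true if $\Psi(\Gamma)\subset H$: locally $\omega=h\omega'$, where $h$ is an equation of $H$ and $\omega'$ is logarithmic along $\Delta+H$, and $\Psi^*h$ vanishes on $\Gamma$. By our assumption, therefore,
\[
\Psi^*\omega\in H^0\big(W,\omega_W(\Gamma_0)\big).
\]
Let $\eta$ be the trace of $\Psi^*\omega$ on $Q'$. A local equation of $\Gamma_0$ in $Q'$ also vanishes along $\Gamma_0$ in $W$. By linearity of the trace, $\eta$ is a section of $\omega_{Q'}(\Gamma_0)$. This line bundle has degree $-1$ on the fibers of $Q'\to B'$, so $\eta=0$.

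In characteristic zero this says that $\Psi^*\omega=0$, which is false. In characteristic $p$, the morphism $W\to W'$ is the $e$-th Frobenius. Hence the trace of $\eta$ on $W'$ is identified with $C^e(\Psi^*\omega)=\Psi^*(C^e\omega)\ne0$, again a contradiction.
\end{proof}

The required forms come from the usual computation of the Hasse invariant.

\begin{lem}\label{form}
Let $G_1,\dots,G_l$ be generic forms on $\PP^m$ whose degrees add up to $m+1$. Let $Y$ be the intersection of at most $m-1$ of the hypersurfaces $\{G_i=0\}$, with $Y=\PP^m$ allowed, and let $\Delta$ be the divisor cut on $Y$ by the others. Then $(Y,\Delta)$ carries a form $\omega$ as in Proposition~\ref{trace}.
\end{lem}

\begin{proof}
By Bertini's theorem, the hypersurfaces have simple normal crossings and $Y$ is irreducible. Put $G=\prod G_i$. The form $\omega_0=dy_1\wedge\dots\wedge dy_m/G(1,y)$ trivializes $\omega_{\PP^m}(\{G=0\})$, so its iterated residue $\omega$ trivializes $\omega_Y(\Delta)$. In characteristic $p$ we have $C\omega_0=c^{1/p}\omega_0$, where $c$ is the coefficient of $(x_0\cdots x_m)^{p-1}$ in $G^{p-1}$. Thus $C\omega=c^{1/p}\omega$. Now $c$ is a polynomial over $\mathbb F_p$ in the coefficients of the $G_i$, and it takes the value $1$ when the $G_i$ are monomials with product $x_0\cdots x_m$. So $c\ne0$ for generic forms.
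\end{proof}

\subsection{Specialization of punctured curves}

Fix the degrees $d_i$, the subset $I$ and an integer $s\ge1$. Let $k_0$ be the algebraic closure of the prime field. Denote by $\cA_m$ the affine space over $k_0$ of tuples $P=(P_1,\dots,P_q)$ of polynomials in $y_1,\dots,y_m$ with
\[
\deg P_i\le d_i,\qquad P_i(0)=0\quad(i\in I),\qquad P_j(0)=1\quad(j\notin I).
\]
We also view $P_i$ as a form of degree $d_i$ on $\PP^m$, and write $o$ for the origin of $\A^m\subset\PP^m$.

A geometric point $P$ of $\cA_m$ is called {\sl exceptional} if there is a nonconstant morphism $\varphi:\PP^1\to\PP^m$ passing through $o$, such that $P_i\circ\varphi\equiv0$ for $i\in I$, and $\prod_{j\notin I}P_j\circ\varphi$ has at most $s$ distinct zeros. For each degree of $\varphi$ this is a constructible condition on $P$. It therefore depends only on the underlying point of the scheme $\cA_m$.

\begin{lem}\label{special}
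Every specialization of an exceptional point is exceptional.
\end{lem}

\begin{proof}
Realize the specialization by a discrete valuation ring, and pass to the completed algebraic closure $\Omega$ of its fraction field. We obtain an exceptional tuple $P$ with coefficients in the valuation ring of $\Omega$, and we must show that $\tilde P$ is exceptional.

Let $\varphi$ be a curve for $P$, parametrized so that $\varphi(\infty)=o$. Its affine coordinates $\varphi_1,\dots,\varphi_m$ are rational functions vanishing at $\infty$, and we may assume that one of them has a pole at $0$. The continuous function $\max_i|\varphi_i|_r$ tends to $\infty$ as $r\to0$, and to $0$ as $r\to\infty$. Let $r$ be the largest radius at which it equals $1$. It is a nonconstant monomial just to the right of $r$, so $r\in|\Omega^*|$, and we rescale to get $r=1$. The reductions $\tilde\varphi_i$ are not all zero, and by \eqref{slope} they all vanish at $\infty$. They define a nonconstant morphism $\tilde\varphi$ through $o$, with $\tilde P_i\circ\tilde\varphi\equiv0$ for $i\in I$.

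Represent $\varphi$ by a vector $g$ of coprime binary forms, of norm one. Then $\tilde g=hg'$, where $h$ is a binary form and the coprime vector $g'$ represents $\tilde\varphi$. For $j\notin I$, the reduction of $P_j(g)$ is $h^{d_j}\tilde P_j(g')$, which is nonzero because $\tilde P_j(o)=1$. By Gauss's lemma, each zero of $\tilde P_j(g')$ is the reduction of a zero of $P_j(g)$. So there are at most $s$ such zeros in total.
\end{proof}

\subsection{Raising the dimension}

The following is a version of the Grassmannian technique of \cite{RY20}, for which we give a direct proof. The codimension of a point means that of its closure.

\begin{lem}\label{raise}
If $\cA_m$ has an exceptional point of codimension $c$, then $\cA_{m+1}$ has one of codimension at most $\max\{c-1,0\}$.
\end{lem}

\begin{proof}
Let $Z$ be the preimage of the closure of this point under the restriction map $\cA_{m+1}\to\cA_m$ given by $y_{m+1}=0$. It is irreducible of codimension $c$, and its generic point is exceptional. The group $\mathrm{GL}_{m+1}$ acts on $\cA_{m+1}$ by linear substitutions and preserves exceptionality. Hence the closure $Z'$ of $\mathrm{GL}_{m+1}\cdot Z$ is irreducible, with exceptional generic point. If $Z'\ne Z$, we are done.

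Otherwise $Z$ is invariant. It is stable under adding tuples of polynomials of degrees at most $d_i$ which are divisible by $y_{m+1}$. By invariance, the same holds with any other variable in place of $y_{m+1}$. These tuples span all tuples without constant terms, so $Z=\cA_{m+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-key}}

Let $\varphi:\PP^1\setminus S\to D_I^\circ$ be nonconstant, and suppose that $s=\#S$ satisfies
\begin{equation}\label{few}
1\le s\le d+|I|-2n+1 .
\end{equation}
As $D$ is generic and $D_I^\circ$ contains a curve, $|I|\le n-1$. Put $b=\sum_{j\notin I}d_j$. We may assume that
\begin{equation}\label{enough}
b\ge s-1 .
\end{equation}
Indeed, if $b<s-1$, then \eqref{few} gives $\sum_{i\in I}d_i+|I|>2n$. In that case we extend $\varphi$ to $\PP^1$, discard the $D_j$ with $j\notin I$, and replace $S$ by a single point. The new data satisfy both \eqref{few} and \eqref{enough}.

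We first produce an exceptional point of small codimension. We may assume that $x_0\circ\varphi\not\equiv0$. Let $x\in k(z)^n$ be the vector of affine coordinates of $\varphi$, and put
\begin{equation}\label{translate}
P_i(y)=F_i(1,x+y)\quad(i\in I),\qquad
P_j(y)=\frac{F_j(1,x+y)}{F_j(1,x)}\quad(j\notin I).
\end{equation}
The translate of the curve by $-x$ shows that $P$ is exceptional. Let $N$ be the total number of coefficients of the $F_i$, so that $\dim\cA_n=N-q$. The field $k_0(F,x)$ has transcendence degree at least $N+1$. It is generated over $k_0(P)$ by the $n$ coordinates of $x$ and the $q-|I|$ values $F_j(1,x)$. Hence $P$ has codimension at most $n-|I|-1$.

Set $m=d-s$. By \eqref{few}, $m-n\ge n-|I|-1\ge0$. Repeated use of Lemma~\ref{raise} shows that the generic point of $\cA_m$ is exceptional. By Lemma~\ref{special}, \emph{every} point of $\cA_m$ is exceptional.

We are now free to choose the equations. Enlarging $k$, take forms $G_i$ of degree $d_i$, for $i\in I$, and linear forms $L_1,\dots,L_b$ on $\PP^m$, which together are generic. Let $Y\subset\PP^m$ be defined by the $G_i$. It is smooth and irreducible of dimension $r=m-|I|\ge1$. Let $H_\nu\subset Y$ be the divisor of $L_\nu$. Group the $L_\nu$ into products of degrees $d_j$, $j\notin I$, and translate the generic point of $Y$ to the origin as in \eqref{translate}. The resulting point of $\cA_m$ is exceptional. Spreading out its curve, we get an affine variety $B$, a dominant morphism $\Phi:B\times\PP^1\to Y$ which is nonconstant on each fiber over $B$, and sections $\Gamma_1,\dots,\Gamma_s$ such that
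\begin{equation}\label{sections}
\Phi^{-1}(H_1\cup\dots\cup H_b)\subset\Gamma_1\cup\dots\cup\Gamma_s .
\end{equation}
If $\dim B\ge r$, a general fiber of $\Phi$ has positive dimension, and so does its image in $B$. The family over some component of a general hyperplane section of $B$ then still dominates $Y$. Repeating this and shrinking, we may assume that $B$ is smooth of dimension $r-1$.

For each $t<s$ such that $\Phi(\Gamma_t)$ lies in some $H_\nu$, select one such $H_\nu$. By \eqref{enough}, we can enlarge the selection to exactly $s-1$ divisors. Let $H$ be their sum, and let $\Delta$ be the sum of the remaining ones. The equations defining $Y$ and $\Delta$ have total degree $d-(s-1)=m+1$, so Lemma~\ref{form} applies to $(Y,\Delta)$.

Proposition~\ref{trace} now gives a prime divisor $\Gamma\ne\Gamma_s$ with $\Phi(\Gamma)\subset\Delta$ and $\Phi(\Gamma)\not\subset H$. By \eqref{sections}, $\Gamma=\Gamma_t$ for some $t<s$. This contradicts the choice of $H$.
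\qed

\section{\bf Proofs of Theorems~\ref{thm-A} and~\ref{thm-B}}\label{section 4}

\subsection{Discs with few intersection points}

In this subsection and the next, $D$ has generic reduction $\tilde D$ and $d\ge2n$.

\begin{pro}\label{disc}
Let $f$ be an analytic map from a closed disc to $\PP^n$, with reduced representation $g$. If $\#f^{-1}(D)\le d-2n$, then the reduction of $g$ on this disc is a constant vector.
\end{pro}

\begin{proof}
Otherwise, by Lemma~\ref{subdisc}, we may shrink the disc so that $\tilde g$ has no common root and defines a nonconstant morphism $\A^1_\kappa\to\PP^n_\kappa$. Put $I=\{i:\tilde F_i(\tilde g)\equiv0\}$. Let $S$ consist of $\infty$ and the roots of the polynomials $\tilde F_j(\tilde g)$, $j\notin I$. Each root is the reduction of a point of $f^{-1}(D)$, so $\#S\le d-2n+1$. But $\tilde g$ maps $\PP^1\setminus S$ to $\tilde D_I^\circ$, contrary to Theorem~\ref{thm-key}.
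\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A} (i) and (iii)]
Let $f$ be analytic on $\{|z|\le R\}$, with $\#f^{-1}(D)\le d-2n$, and let $g=\sum c_lz^l$ be a reduced representation. Proposition~\ref{disc} gives $|c_l|R^l<|c_0|$ for $l\ge1$. Therefore $|g(z)|=|c_0|$ and $|g(z)-g(w)|\le|c_0|\,|z-w|/R$, so
\[
\|f(z),f(w)\|\le\frac{|z-w|}{R}.
\]
Letting $R$ increase to $1$ gives (iii), and letting $R\to\infty$ gives (i).
\end{proof}

\subsection{Big Picard Theorem}

\begin{proof}[Proof of Theorem~\ref{thm-A} (ii)]
Replacing $z$ by $1/z$, we consider a map $f:\{|z|\ge1\}\to\PP^n\setminus D$, with reduced representation $g=\sum_{l\in\mathbb Z}c_lz^l$. If there is a largest $l$ with $c_l\ne0$, then $z^{-l}g$ extends $f$ to infinity. Suppose that there is none. Then $|g|_r$ grows faster than every power of $r$, and has arbitrarily large corners.

Each $F_i(g)$ has no zeros, so $|F_i(g)|_r$ is a constant times a fixed power of $r$. We can thus choose a corner $r>1$ of $|g|_r$ with
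\[
|F_i(g)|_r<|g|_r^{d_i}\qquad(1\le i\le q).
\]
Take $\lambda,\mu\in K$ with $|\lambda|=r$ and $|\mu|=|g|_r$, and let $\tilde g\in\kappa[z,z^{-1}]^{n+1}$ be the reduction of $g(\lambda z)/\mu$. It involves at least two powers of $z$, and it satisfies $\tilde F_i(\tilde g)\equiv0$ for all $i$.

By Theorem~\ref{thm-key}, with $I=\{1,\dots,q\}$ and $S=\{\infty\}$, the intersection $\bigcap\tilde D_i$ contains no rational curve. Hence $\tilde g=hv$, where $v$ is a constant vector and $h$ is a Laurent polynomial which is not a monomial. Lift a nonzero root of $h$ to $K$ and multiply it by $\lambda$. This gives a point $a$ with $|a|=r$ and $|g(a)|<|g|_r$.

For $\rho\in|K^*|$ slightly smaller than $r$, we still have $|g(a)|<|g|_{a,\rho}$. The reduction of $g$ on $\{|z-a|\le\rho\}$ then vanishes at the center, so it is a nonconstant vector. This disc lies in the domain of $f$, and $f$ omits $D$. We have contradicted Proposition~\ref{disc}.
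\end{proof}

\subsection{Divisors with $n$ components}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Let $\Sigma$ be the set of tuples $(F_1,\dots,F_n)$ for which there is a nonconstant polynomial vector $u(z)$ of degree at most $d_1\cdots d_n$, with every $F_i(u)$ a nonzero constant. By Chevalley's theorem, $\Sigma$ is constructible and defined over the prime field. Such a vector has no common root, so it defines a nonconstant morphism $\A^1\to\PP^n\setminus D$. By Theorem~\ref{thm-key}, $\Sigma$ does not contain the generic point. Hence there is a nonempty Zariski open set of tuples, disjoint from $\Sigma$, on which $D_1\cap\dots\cap D_n$ is finite.

Take a tuple in this set, and suppose that $g$ is a reduced representation of a nonconstant analytic map $\A^1\to\PP^n\setminus D$. As in \cite{AWW08}, we use that each $F_i(g)$ is a nonzero constant $\gamma_i$. The set $\{F_1=\gamma_1,\dots,F_n=\gamma_n\}\subset\A^{n+1}$ has only finitely many points at infinity. So the Zariski closure of $g(\A^1)$ is a curve, of degree at most $d_1\cdots d_n$ by B\'ezout's theorem.

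The map $g$ lifts to the normalization of this affine curve. The normalization has genus zero, by Berkovich's theorem that analytic maps from $\A^1$ to a curve of positive genus are constant \cite[Theorem~4.5.1]{Ber90}. It has only one point at infinity, since otherwise it would carry a nonconstant unit. It is therefore $\A^1$, and the normalization map is a polynomial vector $u$ as above. So the tuple lies in $\Sigma$, a contradiction.
\end{proof}

\begin{rmk}\label{sharp}
The bounds in Theorem~\ref{thm-A}(i) are attained by lines. Let $q=1$ and $d\ge2n-1$. Consider the triples $(x,\ell,[F])$ in which $\ell$ is a line through $x$ and $F|_\ell$ vanishes at $x$ to order at least $2n-1$. They form a projective bundle over the flag variety, of the same dimension as the space of hypersurfaces. In characteristic zero, take in affine coordinates
\[
F=z^{2n-1}+\sum_{i=1}^{n-1}y_iz^{2i-2}.
\]
Its restriction to the line $y_i=a_i+b_iz$ equals $(z-c)^{2n-1}$ only if $c=0$ and all $a_i=b_i=0$. The fiber over $[F]$ thus has an isolated point, so the projection to the space of hypersurfaces is surjective. By properness over $\mathbb Z$, it is surjective in every characteristic.

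A hypersurface $D$ with generic reduction is itself generic, and contains no line because $d>2n-3$. Hence some line meets it in at most $d-2n+2$ points. Placing one of them at infinity gives a nonconstant map $f:\A^1\to\PP^n$ with $\#f^{-1}(D)\le d-2n+1$. For $d=2n-1$, this map omits $D$.
\end{rmk}

\end{document}
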